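\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\uExt}{\underline{Ext}}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\RsHom}{R\mathcal{H}om}
\newcommand{\wts}{\mathbb{X}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\spr}{\widetilde{\mathcal{N}}}
\newcommand{\nilp}{\mathcal{N}}
\newcommand{\str}{\mathcal{O}}
\newcommand{\pstd}{\bar{\Delta}}
\newcommand{\pcos}{\bar{\nabla}}
\newcommand{\irr}{\mathscr{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}\mathrm{Coh}^{G\times\gm}}

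\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A short construction of the exotic t-structure]{A short construction of the exotic t-structure on partial resolutions of the nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chan, Rider and Sobaje that the exotic t-structure descends uniquely from the Springer resolution to each partial resolution of the nilpotent cone, with graded properly stratified heart.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive group over an algebraically closed field $\Bbbk$, and let $B\subset P$ be a Borel and a parabolic subgroup. Write $\nilp$ for the nilpotent cone of $G$, and put
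\[
\spr^P=G\times^P(\nilp\cap\Lie(P)),\qquad \spr=\spr^B .
\]
The Springer resolution $\spr\to\nilp$ factors through a proper map $f\colon\spr\to\spr^P$. This note is about the effect of $f_*$ on bounded derived categories of $G\times\gm$-equivariant coherent sheaves. Our hypotheses are listed in Subsections \ref{ss:notation} and \ref{ss:parabolic}.

\subsection{The cases $P=B$ and $P=G$}
Bezrukavnikov \cite{B2} defined the \emph{exotic} t-structure on $\Db(\spr)$. Its heart is a graded highest weight category, and Mautner and Riche \cite{MR} proved this in all characteristics. Pushing forward to $\nilp$ turns exotic sheaves into \emph{perverse coherent} sheaves. These were studied by means of quasi-exceptional collections in \cite{B1,A1}, and Minn-Thu-Aye \cite{M} showed that they form a graded properly stratified category.

\subsection{General $P$}
Chan, Rider and Sobaje \cite{CRS} extended this picture to every parabolic subgroup. We reprove their two main results.

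\begin{thm}\label{thm:A}
The category $\Db(\spr^P)$ has exactly one t-structure whose heart contains $f_*A$ for every exotic sheaf $A$ on $\spr$.
\end{thm}

\begin{thm}\label{thm:B}
The heart of this t-structure is graded properly stratified.
\end{thm}

The precise versions, \cite[Theorems 3.17 and 4.3]{CRS}, also describe the t-structure and its standard objects. They appear below as Theorems \ref{thm:tstr} and \ref{thm:heart}.

Besides the two hypotheses on $G$ listed in \cite{CRS}, the proof given there uses the isomorphism $f_*\str\cong\str$. This holds when the characteristic is zero or good for a Levi factor of $P$, and we list it as a third hypothesis. It costs no generality. We show in Subsection \ref{ss:sharp} that the precise versions of the theorems imply it, and that it can fail in bad characteristic.

\subsection{Relation with the earlier proof}
The argument in \cite{CRS} starts with a study of the sheaves $f_*\str(\lambda)$. It proves that they generate the derived category by an induction over nilpotent orbits, using resolutions of orbit closures and a generation theorem for $T^*(G/P)$. It then verifies the axioms of a dualizable quasi-exceptional collection and appeals to the gluing construction of \cite{B1}.

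We need none of these steps. We show that the nonzero images of the simple exotic sheaves satisfy Schur's lemma and have no morphisms of negative degree. They are therefore the simple objects of a heart in the triangulated subcategory that they generate. This subcategory is automatically closed under direct summands, while every object of $\Db(\spr^P)$ is a summand of a pushforward. So the subcategory is everything, and generation becomes a consequence of the t-structure. The one Hom computation that we need (Proposition \ref{prop:hom}) also yields Theorem \ref{thm:B}, and no grading shift has to be calculated.

Several ingredients are borrowed. Lemma \ref{lem:push}(3) is the argument of \cite[Lemma 8]{B2}, which is also used in \cite{CRS}. Testing against vector bundles and inducting on the weight is the method of \cite{B1,A1,CRS}, and Lemma \ref{lem:low} is a variant of \cite[Lemma 5]{B1} and \cite[Lemma 2.2]{A1}. Standard objects are obtained from vector bundles in \cite{M,CRS} as well. Lemma \ref{lem:simple} combines known facts on simple-minded collections \cite{Al,KY} and on bounded t-structures \cite{LC}. We prove all of these statements here, and no result of \cite{CRS} is used.

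\subsection{Relation with other work}
The truncation argument in Lemma \ref{lem:push}(2) is familiar from the study of rational singularities; see \cite{Ka}, and \cite{MS} for the related Bondal--Orlov localization conjecture. An exotic t-structure on the smooth variety $T^*(G/P)$ is studied in \cite{ACR}. For a Langlands dual description of coherent sheaves on the nilpotent cone in characteristic zero, see \cite{CD}. Constructible sheaves play no part in our argument.

\subsection{Contents}
Section \ref{sec:background} recalls the facts we use about $\spr$ and proves a lemma on t-structures. Theorem \ref{thm:A} is proved in Section \ref{sec:partial}, and Theorem \ref{thm:B} in Section \ref{sec:heart}.

\section{Background}\label{sec:background}

\subsection{Notation}\label{ss:notation}
As in \cite{CRS}, we assume:
\begin{enumerate}
\item[(H1)] there is a nondegenerate $G$-invariant bilinear form on $\Lie(G)$;
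\item[(H2)] $G$ has simply connected derived subgroup.
\end{enumerate}
Choose a maximal torus $T\subset B$, with weight lattice $\wts$ and Weyl group $W$. The roots of $B$ are declared negative, and $\fu$ is the Lie algebra of its unipotent radical. By (H1), $\spr=G\times^B\fu$ is the cotangent bundle of $G/B$. Each $\lambda\in\wts$ gives a line bundle $\str(\lambda)$ on $\spr$. An element $z\in\gm$ acts on $\Lie(G)$ by $z^{-2}$. Tensoring with the $m$th power of the tautological character of $\gm$ is denoted by $\la m\ra$, and we call $A\la m\ra$ a \emph{twist} of $A$. All sheaf functors are derived. Put
\[
\uHom^n(A,A')=\bigoplus_{m\in\mathbb{Z}}\Hom(A,A'\la m\ra[n]).
\]
We write $A\perp A'$ if these groups vanish for all $n$. We write $\uHom^\bullet(A,A')=\Bbbk$ if they vanish for $n\neq0$ and $\uHom^0(A,A')$ is one-dimensional. Neither condition is affected by twists.

The class $A*A'$ consists of the objects $X$ that fit into a distinguished triangle $A\to X\to A'\to$. The operation $*$ is associative \cite[1.3.10]{BBD}. For a set of objects $\cS$, let $\la\cS\ra$ be the smallest strictly full subcategory that contains $\cS$ and $0$ and is closed under $*$.

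\subsection{Parabolic data}\label{ss:parabolic}
Let $I$ be the set of simple roots of the Levi factor $L\supset T$ of $P$. Let $W_I$ be the Weyl group of $L$, with longest element $w_I$, and let $\wts_I^+$ be the set of weights that are dominant for $L$. From now on we write $\spr^I=\spr^P$ and
\[
\cD=\Db(\spr),\qquad \cD^I=\Db(\spr^I),\qquad F=f_*\colon\cD\to\cD^I .
\]
Our last hypothesis is:
\begin{enumerate}
\item[(H3)] the natural map $\str_{\spr^I}\to F\str_{\spr}$ is an isomorphism.
\end{enumerate}
It holds if the characteristic is zero or good for $L$. Indeed, let $\fu_I$ be the Lie algebra of the unipotent radical of $P$. Then $\nilp\cap\Lie(P)=\nilp_L\times\fu_I$ and $P\times^B\fu\cong\spr_L\times\fu_I$. So, locally over $G/P$, the map $f$ is the product of an identity map with the Springer resolution $\nu\colon\spr_L\to\nilp_L$. The derived subgroup of $L$ is simply connected, and for such a group $\nu_*\str\cong\str$ in these characteristics \cite[Theorem 5.3.2]{BK}.

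For $\lambda\in\wts_I^+$, let $\cV_I(\lambda)$ be the vector bundle on $\spr^I$ associated with the dual Weyl module of $L$ of highest weight $\lambda$, regarded as a $P$-module.

\subsection{The order on $\wts$}
We use the same total order $\leq$ as \cite{CRS}, constructed in \cite[\S9.4]{AR}. It first compares the dominant $W$-conjugates of two weights, by a refinement of the dominance order. It then compares their $W_I$-conjugates in $\wts_I^+$, and finally the weights themselves, by refinements of the Bruhat order. Only the following properties matter.
\begin{enumerate}
\item[(O1)] The ordered set $(\wts,\leq)$ is isomorphic to $\mathbb{Z}_{\geq0}$.
\item[(O2)] For $\lambda\in\wts_I^+$, the orbit $W_I\lambda$ is the interval from $w_I\lambda$ up to $\lambda$.
\item[(O3)] For $\lambda\in\wts_I^+$, all weights of the dual Weyl module of $L$ of highest weight $\lambda$ are $\leq\lambda$.
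\end{enumerate}
For (O3), note that a weight of this module outside $W_I\lambda$ has a strictly smaller dominant $W$-conjugate than $\lambda$ does.

\subsection{Exotic sheaves on $\spr$}
Let $\cD_{<\lambda}$ and $\cD_{\leq\lambda}$ be the triangulated subcategories of $\cD$ generated by the twists of the $\str(\mu)$ with $\mu<\lambda$ and $\mu\leq\lambda$, respectively. For a simple root $\alpha$, with reflection $s_\alpha$ and minimal parabolic subgroup $P_\alpha$, let $\fu_\alpha$ be the Lie algebra of the unipotent radical of $P_\alpha$. There is a closed embedding $i_\alpha$ and a $\mathbb{P}^1$-bundle $q_\alpha$:
\[
\spr\xleftarrow{\ i_\alpha\ }G\times^B\fu_\alpha\xrightarrow{\ q_\alpha\ }G\times^{P_\alpha}\fu_\alpha .
\]

The next proposition lists what we quote about exotic sheaves. It concerns $\spr$ alone and requires only (H1) and (H2); see \cite[Remark 9.1]{AR}. Part (1) is \cite[Proposition 9.16 and Corollary 9.18]{AR}. Part (2) is \cite[Proposition 4]{B2} together with \cite[Corollary 3.10 and \S3.5]{MR}. Part (3) is in \cite[Proposition 9.19]{AR} and goes back to \cite[Proposition 7]{B2}; see also \cite[\S1.4]{A2}.

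\begin{prop}\label{prop:known}
There are objects $\Delta(\lambda),\nabla(\lambda)\in\cD$, for $\lambda\in\wts$, with the following properties.
\begin{enumerate}
\item For some $m$ there are morphisms $\Delta(\lambda)\to\str(\lambda)\la m\ra\to\nabla(\lambda)$, each with cone in $\cD_{<\lambda}$. We have $\uHom^\bullet(\Delta(\lambda),\nabla(\lambda))=\Bbbk$, and $\Delta(\lambda)\perp\nabla(\mu)$ for $\lambda\neq\mu$.
\item The exotic t-structure on $\cD$ is bounded and is given by
\[
\cD^{\leq0}=\big\la\Delta(\lambda)\la m\ra[n] : n\geq0\big\ra,\qquad
\cD^{\geq0}=\big\la\nabla(\lambda)\la m\ra[n] : n\leq0\big\ra ,
\]
where $\lambda$ and $m$ are arbitrary. Its heart $\cE$ has finite length and contains all $\Delta(\lambda)$ and $\nabla(\lambda)$. The simple objects of $\cE$ are the twists of the images $\irr(\lambda)$ of the maps $\Delta(\lambda)\to\nabla(\lambda)$. The composition factors of the kernel and cokernel of this map are twists of $\irr(\mu)$ with $\mu<\lambda$.
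\item If $\alpha$ is a simple root and $\la\mu,\alpha^\vee\ra>0$, then for some $m,m'$ there are morphisms
\[
\Delta(s_\alpha\mu)\la m\ra\to\Delta(\mu),\qquad \nabla(\mu)\to\nabla(s_\alpha\mu)\la m'\ra
\]
whose cones have the form $i_{\alpha*}(q_\alpha^*\mathcal{G}\otimes\mathcal{M})$. Here $\mathcal{G}$ is a bounded complex of equivariant coherent sheaves, and $\mathcal{M}$ is a line bundle of degree $-1$ on the fibers of $q_\alpha$.
\end{enumerate}
\end{prop}

By induction, $\cD_{<\lambda}$ is also generated by the twists of the $\Delta(\mu)$, or of the $\nabla(\mu)$, or of the $\irr(\mu)$, with $\mu<\lambda$. Hence $\Delta(\lambda)\perp\cD_{<\lambda}$ and $\cD_{<\lambda}\perp\nabla(\lambda)$, and therefore $\uHom^\bullet(\Delta(\lambda),\Delta(\lambda))=\Bbbk$. So we have the usual semiorthogonal decomposition attached to an exceptional object: every $A\in\cD_{\leq\lambda}$ lies in a distinguished triangle
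\begin{equation}\label{eq:sod}
Z\to A\to A'\to
\end{equation}
with $A'\in\cD_{<\lambda}$ and $Z$ a finite direct sum of objects $\Delta(\lambda)\la m\ra[n]$. The same is true with the arrows reversed and $\nabla(\lambda)$ in place of $\Delta(\lambda)$.

\subsection{A heart with prescribed simple objects}

\begin{lemma}\label{lem:simple}
Let $\cS$ be a set of nonzero objects in a triangulated category $\cT$. Suppose that for all $S,S'\in\cS$ we have $\Hom(S,S'[n])=0$ for $n<0$, and that every nonzero morphism $S\to S'$ is invertible. Let $\cT'$ be the strictly full triangulated subcategory generated by $\cS$.
\begin{enumerate}
\item The pair $\la\cS[n]:n\geq0\ra$, $\la\cS[n]:n\leq0\ra$ is a bounded t-structure on $\cT'$. Its heart is $\la\cS\ra$. It has finite length, and its simple objects are those of $\cS$.
\item The subcategory $\cT'$ is closed under direct summands in $\cT$.
\end{enumerate}
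\end{lemma}

\begin{proof}
(1) The required Hom vanishing is immediate. Every nonzero object of $\cT'$ lies in some $S_1[n_1]*\cdots*S_k[n_k]$ with $S_i\in\cS$. If $n_i<n_{i+1}$, any morphism $S_{i+1}[n_{i+1}]\to S_i[n_i+1]$ is zero or invertible, so the two factors can be interchanged or deleted. Thus we can arrange that $n_1\geq\dots\geq n_k$. Cutting this expression in two gives the truncation triangles, and shows that the heart is $\la\cS\ra$. In particular, a nonzero subobject of $S\in\cS$ has a subobject $S'\in\cS$. The inclusion $S'\to S$ is invertible, so $S$ is simple.

(2) Let $Z=X\oplus Y\in\cT'$. We show that $X,Y\in\cT'$ by induction on the total length of the cohomology of $Z$. The case $Z=0$ is trivial. Otherwise, let $H^n(Z)$ be the lowest nonzero cohomology object. A simple subobject $S$ of it gives a nonzero map $S[-n]\to Z$. One of its two components is nonzero, say $u\colon S[-n]\to X$. Since $\Hom(S[-n],Z)=\Hom(S,H^n(Z))$, the map $(u,0)\colon S[-n]\to Z$ is injective on $H^n$. Its cone $\mathrm{cone}(u)\oplus Y$ therefore has smaller total length than $Z$. By induction $\mathrm{cone}(u)$ and $Y$ lie in $\cT'$, and then so does $X$.
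\end{proof}

\section{Descent to a partial resolution}\label{sec:partial}

\subsection{The pushforward functor}

\begin{lemma}\label{lem:push}
\begin{enumerate}
\item Let $\cV$ be an equivariant vector bundle on $\spr^I$ and let $A\in\cD$. Then $Ff^*\cV\cong\cV$, and
\begin{align*}
\uHom^\bullet(f^*\cV,A)&\cong\uHom^\bullet(\cV,FA),\\
\uHom^\bullet(A,f^*\cV)&\cong\uHom^\bullet(FA,\cV).
\end{align*}
\item Every object of $\cD^I$ is a direct summand of $FA$ for some $A\in\cD$.
\item For $\alpha\in I$, the functor $F$ sends both morphisms of Proposition \ref{prop:known}(3) to isomorphisms. Hence, up to twist, $F\Delta(\mu)$ and $F\nabla(\mu)$ depend only on the orbit $W_I\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first claim follows from (H3) and the projection formula, and the second is adjunction. For the third, it suffices to show that the natural equivariant map
\[
f_*\RsHom(A,f^*\cV)\to\RsHom(f_*A,f_*f^*\cV)
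\]
is invertible. To check this we may forget equivariance and work locally on $\spr^I$, so we may take $\cV=\str$. Let $\omega$ be the dualizing complex of $\spr^I$. Grothendieck duality says that the composite
\[
f_*\RsHom(A,f^!\omega)\to\RsHom(f_*A,f_*f^!\omega)\to\RsHom(f_*A,\omega)
\]
is invertible. Taking $A=\str$ and using (H3), we see that the trace map $f_*f^!\omega\to\omega$ is invertible. So the first arrow is invertible for every $A$. Finally, $f^!\omega$ is a shift of $\str$, because a cotangent bundle has trivial canonical bundle.

(2) Let $X\in\cD^I$. The complex $f^*X$ is bounded above and has coherent cohomology, and $f_*f^*X\cong X$ by (H3) and the projection formula. Truncation for the ordinary t-structure gives a distinguished triangle
\[
f_*\tau_{\leq-N}f^*X\to X\to f_*\tau_{>-N}f^*X\to .
\]
The first term lives in degrees $\leq\dim(P/B)-N$, so the first map is zero for large $N$. Then $X$ is a summand of $FA$, where $A=\tau_{>-N}f^*X\in\cD$.

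(3) Since $P_\alpha\subset P$, the map $f\circ i_\alpha$ factors through $q_\alpha$. Moreover $q_{\alpha*}(q_\alpha^*\mathcal{G}\otimes\mathcal{M})\cong\mathcal{G}\otimes q_{\alpha*}\mathcal{M}=0$, because $\str_{\mathbb{P}^1}(-1)$ has no cohomology. So $F$ kills both cones.
\end{proof}

\subsection{Standard and costandard objects}

\begin{defn}
For $\lambda\in\wts_I^+$, put
\[
\pstd_I(\lambda)=F\Delta(w_I\lambda),\qquad
\irr_I(\lambda)=F\irr(w_I\lambda),\qquad
\pcos_I(\lambda)=F\nabla(w_I\lambda),
\]
and let $\cD^I_{<\lambda}$ be the triangulated subcategory of $\cD^I$ generated by $F(\cD_{<w_I\lambda})$.
\end{defn}

Up to twist, $\pstd_I(\lambda)$ and $\pcos_I(\lambda)$ are the objects so denoted in \cite{CRS}. By (O2) and Lemma \ref{lem:push}(3), the category $\cD^I_{<\lambda}$ is generated by the twists of the $\pstd_I(\nu)$ with $\nu\in\wts_I^+$ and $\nu<\lambda$. It is equally generated by the twists of the corresponding $\pcos_I(\nu)$.

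The next three statements each have two halves, which are exchanged by reversing all arrows and swapping $\Delta$ with $\nabla$. Proposition \ref{prop:known}, the triangle \eqref{eq:sod} and parts (1) and (3) of Lemma \ref{lem:push} are symmetric under this exchange, so we prove only one half.

\begin{lemma}\label{lem:bundle}
Let $\lambda,\mu\in\wts_I^+$.
\begin{enumerate}
\item The spaces $\uHom^\bullet(\cV_I(\lambda),\pcos_I(\mu))$ and $\uHom^\bullet(\pstd_I(\mu),\cV_I(\lambda))$ equal $\Bbbk$ if $\mu=\lambda$, and vanish if $\mu>\lambda$.
\item There are objects $\Delta_I(\lambda),\nabla_I(\lambda)\in\cD^I$ and morphisms
\[
\Delta_I(\lambda)\to\cV_I(\lambda)\to\nabla_I(\lambda),
\]
each with cone in $\cD^I_{<\lambda}$, such that $\Delta_I(\lambda)$ is an iterated extension of $|W_I\lambda|$ twists of $\pstd_I(\lambda)$, and $\nabla_I(\lambda)$ is an iterated extension of $|W_I\lambda|$ twists of $\pcos_I(\lambda)$.
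\end{enumerate}
\end{lemma}

\begin{proof}
(1) The bundle $V=f^*\cV_I(\lambda)$ is filtered by line bundles. By (O3), $\str(\lambda)$ occurs once and the others lie in $\cD_{<\lambda}$. So for $\mu\geq\lambda$, Lemma \ref{lem:push} and Proposition \ref{prop:known}(1) give
\begin{align*}
\uHom^\bullet(\cV_I(\lambda),\pcos_I(\mu))&\cong\uHom^\bullet(V,\nabla(\mu))\\
&\cong\uHom^\bullet(\str(\lambda),\nabla(\mu))\cong\uHom^\bullet(\Delta(\lambda),\nabla(\mu)).
\end{align*}

(2) List the interval $W_I\lambda$ as $\lambda=\mu_1>\dots>\mu_k=w_I\lambda$. Applying \eqref{eq:sod} repeatedly to $V\in\cD_{\leq\lambda}$ gives
\[
V\in Z_1*\cdots*Z_k*C,
\]
where $C\in\cD_{<w_I\lambda}$ and $Z_i$ is a sum of shifts of twists of $\Delta(\mu_i)$. We have $C\perp\nabla(\mu_i)$, and $Z_j\perp\nabla(\mu_i)$ for $j\neq i$. Hence, by Lemma \ref{lem:push} and part (1),
\[
\uHom^\bullet(Z_i,\nabla(\mu_i))\cong\uHom^\bullet(V,\nabla(\mu_i))\cong\uHom^\bullet(\cV_I(\lambda),\pcos_I(\lambda))=\Bbbk .
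\]
So $Z_i$ is a single twist of $\Delta(\mu_i)$, and $FZ_i$ is a twist of $\pstd_I(\lambda)$. Choose a triangle $Z\to V\to C\to$ with $Z\in Z_1*\cdots*Z_k$, apply $F$, and put $\Delta_I(\lambda)=FZ$.
\end{proof}

\begin{lemma}\label{lem:low}
Let $\lambda\in\wts_I^+$, $X\in\cD^I$ and $n\in\mathbb{Z}$. Suppose that $\uHom^i(\Delta_I(\lambda),X)=0$ for all $i<n$. Then $\uHom^i(\pstd_I(\lambda),X)=0$ for all $i<n$, and $\uHom^n(\pstd_I(\lambda),X)$ embeds in $\uHom^n(\Delta_I(\lambda),X)$. The same holds for $\uHom^\bullet(X,\nabla_I(\lambda))$ and $\uHom^\bullet(X,\pcos_I(\lambda))$.
\end{lemma}

\begin{proof}
There is a triangle $Y\to\Delta_I(\lambda)\to\pstd_I(\lambda)\la m\ra\to$ in which $Y$ is zero or an iterated extension of twists of $\pstd_I(\lambda)$. If $\uHom^{i-1}(\pstd_I(\lambda),X)=0$, then $\uHom^{i-1}(Y,X)=0$, so $\uHom^i(\pstd_I(\lambda),X)$ embeds in $\uHom^i(\Delta_I(\lambda),X)$. Both complexes are bounded, so $\uHom^i(\pstd_I(\lambda),X)=0$ for $i\ll0$. The claim follows by induction on $i$.
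\end{proof}

\begin{prop}\label{prop:hom}
Let $\lambda,\mu\in\wts_I^+$.
\begin{enumerate}
\item If $\lambda\neq\mu$, then $\pstd_I(\lambda)\perp\pcos_I(\mu)$. Hence $\pstd_I(\lambda)$ and $\Delta_I(\lambda)$ are left orthogonal to $\cD^I_{<\lambda}$, while $\pcos_I(\lambda)$ and $\nabla_I(\lambda)$ are right orthogonal to it.
\item The spaces $\uHom^\bullet(\Delta_I(\lambda),\pcos_I(\mu))$ and $\uHom^\bullet(\pstd_I(\mu),\nabla_I(\lambda))$ equal $\Bbbk$ if $\lambda=\mu$, and vanish otherwise.
\item The space $\uHom^n(\pstd_I(\lambda),\pcos_I(\lambda))$ vanishes for $n<0$, and has dimension at most one for $n=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We treat the case $\lambda<\mu$ by induction on $\lambda$. The case $\lambda>\mu$ is symmetric. The inductive hypothesis gives $\cD^I_{<\lambda}\perp\pcos_I(\mu)$, and Lemma \ref{lem:bundle}(1) gives $\cV_I(\lambda)\perp\pcos_I(\mu)$. By Lemma \ref{lem:bundle}(2) we get $\Delta_I(\lambda)\perp\pcos_I(\mu)$, and Lemma \ref{lem:low} then gives $\pstd_I(\lambda)\perp\pcos_I(\mu)$.

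(2) For $\lambda\neq\mu$ this follows from (1). For $\lambda=\mu$, part (1) lets us replace $\Delta_I(\lambda)$ by $\cV_I(\lambda)$, and Lemma \ref{lem:bundle}(1) applies.

(3) Combine (2) with Lemma \ref{lem:low} for $n=0$.
\end{proof}

\subsection{Simple objects and the t-structure}

\begin{prop}\label{prop:simples}
\begin{enumerate}
\item For $A,A'\in\cE$ and $n<0$, we have $\uHom^n(FA,FA')=0$.
\item If $\mu\notin w_I\wts_I^+$, then $F\irr(\mu)=0$.
\item For $\lambda,\mu\in\wts_I^+$, the space $\uHom^0(\irr_I(\lambda),\irr_I(\mu))$ is one-dimensional if $\lambda=\mu$, and zero otherwise.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We have $A\in\cD^{\leq0}$ and $A'\in\cD^{\geq0}$. By Proposition \ref{prop:known}(2) it is enough to treat $A=\Delta(\mu)$ and $A'=\nabla(\mu')$. This case follows from Lemma \ref{lem:push}(3) and Proposition \ref{prop:hom}.

By (1), the bifunctor $(A,A')\mapsto\uHom^0(FA,FA')$ on $\cE$ is left exact in each variable. So for all $\mu,\mu'\in\wts$, the surjection $\Delta(\mu)\to\irr(\mu)$ and the injection $\irr(\mu')\to\nabla(\mu')$ induce an embedding
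\begin{equation}\label{eq:embed}
\uHom^0(F\irr(\mu),F\irr(\mu'))\hookrightarrow\uHom^0(F\Delta(\mu),F\nabla(\mu')).
\end{equation}

(2) Choose $\alpha\in I$ with $\la\mu,\alpha^\vee\ra>0$, and let $h\colon\Delta(\mu)\to\nabla(\mu)$ be the map with image $\irr(\mu)$. Its composite with the map $\Delta(s_\alpha\mu)\la m\ra\to\Delta(\mu)$ of Proposition \ref{prop:known}(3) is zero, because $\Delta(s_\alpha\mu)\perp\nabla(\mu)$. The functor $F$ inverts the latter map, so $Fh=0$. But $Fh$ is the image of the identity of $F\irr(\mu)$ under \eqref{eq:embed}. Hence $F\irr(\mu)=0$.

(3) In view of \eqref{eq:embed} and Proposition \ref{prop:hom}, it remains to show that $\irr_I(\lambda)\neq0$. The cone of $\irr_I(\lambda)\to\pcos_I(\lambda)$ lies in $\cD^I_{<\lambda}$, so Proposition \ref{prop:hom} gives
\begin{equation}\label{eq:head}
\uHom^\bullet(\Delta_I(\lambda),\irr_I(\lambda))\cong\uHom^\bullet(\Delta_I(\lambda),\pcos_I(\lambda))=\Bbbk .
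\end{equation}
In particular $\irr_I(\lambda)$ is nonzero.
\end{proof}

We can now prove Theorem \ref{thm:A} in its precise form.

\begin{thm}\label{thm:tstr}
The subcategories
\begin{align*}
\cD^{I,\leq0}&=\big\la\pstd_I(\lambda)\la m\ra[n] : \lambda\in\wts_I^+,\ m\in\mathbb{Z},\ n\geq0\big\ra,\\
\cD^{I,\geq0}&=\big\la\pcos_I(\lambda)\la m\ra[n] : \lambda\in\wts_I^+,\ m\in\mathbb{Z},\ n\leq0\big\ra
\end{align*}
form a bounded t-structure on $\cD^I$, for which $F$ is t-exact. Its heart $\cE^I$ has finite length, is stable under twists, and contains all $\pstd_I(\lambda)$ and $\pcos_I(\lambda)$. The simple objects of $\cE^I$ are the $\irr_I(\lambda)\la m\ra$, and they are pairwise nonisomorphic. No other t-structure on $\cD^I$ has a heart containing $F(\cE)$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:simples}, the objects in $\cS=\{\irr_I(\lambda)\la m\ra\}$ are pairwise nonisomorphic and satisfy the hypotheses of Lemma \ref{lem:simple}. Moreover, $F$ sends each simple object of $\cE$ to zero or to an object of $\cS$. Hence $F(\cE)\subset\la\cS\ra$, and the triangulated subcategory generated by $\cS$ contains $F(\cD)$. This subcategory is closed under direct summands by Lemma \ref{lem:simple}(2), so it equals $\cD^I$ by Lemma \ref{lem:push}(2).

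Lemma \ref{lem:simple}(1) now gives a bounded t-structure on $\cD^I$ with heart $\cE^I=\la\cS\ra$ and with the stated simple objects. The functor $F$ is t-exact, because $F(\cE)\subset\cE^I$ and the t-structure on $\cD$ is bounded. In particular $\pstd_I(\lambda),\pcos_I(\lambda)\in\cE^I$, which gives $\cD^{I,\leq0}\subset\la\cS[n]:n\geq0\ra$. The reverse inclusion holds since $\cS\subset F(\cD^{\leq0})\subset\cD^{I,\leq0}$, by Proposition \ref{prop:known}(2) and Lemma \ref{lem:push}(3). The same reasoning applies to $\cD^{I,\geq0}$.

Finally, let $(\mathcal{U}^{\leq0},\mathcal{U}^{\geq0})$ be a t-structure whose heart contains $F(\cE)$. Then $\cD^{I,\leq0}\subset\mathcal{U}^{\leq0}$ and $\cD^{I,\geq0}\subset\mathcal{U}^{\geq0}$. Each half of a t-structure is the orthogonal of a shift of the other half, so both inclusions are equalities.
\end{proof}

\section{Structure of the heart}\label{sec:heart}

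\subsection{The properly stratified structure}
Let $\cA$ be a $\Bbbk$-linear abelian category of finite length with an automorphism $\la1\ra$. Suppose its simple objects are $L_\gamma\la m\ra$, where $\gamma$ runs over an ordered set isomorphic to $\mathbb{Z}_{\geq0}$. Write $\cA_{\leq\gamma}$ and $\cA_{<\gamma}$ for the Serre subcategories generated by the twists of the $L_\xi$ with $\xi\leq\gamma$ and $\xi<\gamma$, respectively. As with $\uHom$, the notation $\uExt$ indicates a sum over all twists. The following is \cite[Definition 4.2]{CRS} for such an order; compare \cite[\S2.1]{A2}.

\begin{defn}\label{def:ps}
The category $\cA$ is \emph{graded properly stratified} if, for each $\gamma$, there are objects $\pstd_\gamma,\pcos_\gamma,\Delta_\gamma,\nabla_\gamma$ such that:
\begin{enumerate}
\item $\End(L_\gamma)=\Bbbk$;
\item $\pstd_\gamma$ surjects onto $L_\gamma$ with kernel in $\cA_{<\gamma}$, and $\uExt^i(\pstd_\gamma,L_\xi)=0$ for $\xi<\gamma$ and $i=0,1$;
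\item $L_\gamma$ embeds in $\pcos_\gamma$ with cokernel in $\cA_{<\gamma}$, and $\uExt^i(L_\xi,\pcos_\gamma)=0$ for $\xi<\gamma$ and $i=0,1$;
\item $\Delta_\gamma$ is a projective cover of $L_\gamma$ in $\cA_{\leq\gamma}$ and is filtered by twists of $\pstd_\gamma$;
\item $\nabla_\gamma$ is an injective envelope of $L_\gamma$ in $\cA_{\leq\gamma}$ and is filtered by twists of $\pcos_\gamma$;
\item $\uExt^2(\Delta_\gamma,\pcos_\xi)=\uExt^2(\pstd_\gamma,\nabla_\xi)=0$ for all $\xi$.
\end{enumerate}
These four objects are called \emph{proper standard}, \emph{proper costandard}, \emph{standard} and \emph{costandard}, respectively.
\end{defn}

\begin{thm}\label{thm:heart}
The category $\cE^I$ is graded properly stratified for the ordered set $(\wts_I^+,\leq)$. Up to twist, its proper standard, proper costandard, standard and costandard objects are $\pstd_I(\lambda)$, $\pcos_I(\lambda)$, $\Delta_I(\lambda)$ and $\nabla_I(\lambda)$.
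\end{thm}

\begin{proof}
In the heart of a t-structure, the natural map $\uExt^i\to\uHom^i$ is bijective for $i\leq1$ and injective for $i=2$ \cite[Remarque 3.1.17]{BBD}. Condition (1) is therefore contained in Proposition \ref{prop:simples}(3), and condition (6) in Proposition \ref{prop:hom}(2).

For (2), apply the exact functor $F$ to the surjection $\Delta(w_I\lambda)\to\irr(w_I\lambda)$. Its kernel is built from twists of $\irr(\mu)$ with $\mu<w_I\lambda$. By Proposition \ref{prop:simples}(2) and (O2), each such $F\irr(\mu)$ is zero or equals $\irr_I(\nu)$ with $\nu<\lambda$. So $\pstd_I(\lambda)\to\irr_I(\lambda)$ is surjective with kernel in $\cE^I_{<\lambda}$. For $\nu<\lambda$ we have $\irr_I(\nu)\in\cD^I_{<\lambda}$, so $\pstd_I(\lambda)\perp\irr_I(\nu)$ by Proposition \ref{prop:hom}(1).

For (4), Lemma \ref{lem:bundle}(2) shows that $\Delta_I(\lambda)$ lies in $\cE^I_{\leq\lambda}$ and is filtered by twists of $\pstd_I(\lambda)$. Hence $\Delta_I(\lambda)\perp\irr_I(\nu)$ for $\nu<\lambda$, while $\uHom^\bullet(\Delta_I(\lambda),\irr_I(\lambda))=\Bbbk$ by \eqref{eq:head}. Thus $\uExt^1(\Delta_I(\lambda),-)$ vanishes on all simple objects of $\cE^I_{\leq\lambda}$, so $\Delta_I(\lambda)$ is projective in that category. The same formulas show that its head is a single twist of $\irr_I(\lambda)$. A suitable twist of $\Delta_I(\lambda)$ is therefore a projective cover of $\irr_I(\lambda)$.

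Conditions (3) and (5) follow by reversing the arrows.
\end{proof}

\begin{remark}\label{rem:glue}
By Proposition \ref{prop:hom}(1), the morphisms in Lemma \ref{lem:bundle}(2) exhibit $\Delta_I(\lambda)$ and $\nabla_I(\lambda)$ as the projections of $\cV_I(\lambda)$ to the left and right orthogonals of $\cD^I_{<\lambda}$. Up to twist, this is how standard and costandard objects are defined in \cite{CRS}.
\end{remark}

\subsection{The role of hypothesis (H3)}\label{ss:sharp}
The two remarks below are not used in the proofs. They show that we have treated every case in which Theorems \ref{thm:tstr} and \ref{thm:heart} can hold.

\begin{remark}
Assume (H1) and (H2). Suppose that the conclusions of Theorems \ref{thm:tstr} and \ref{thm:heart} hold, with standard objects defined as in Remark \ref{rem:glue}. We claim that (H3) follows.

No weight $\mu<0$ lies in the root lattice, so $\str_{\spr}\perp\cD_{<0}$, as one sees from the action of the scheme-theoretic center of $G$. Hence $\Delta(0)$ is a twist of $\str_{\spr}$, and $\str_{\spr^I}\perp\cD^I_{<0}$ by adjunction. So $\Delta_I(0)=\cV_I(0)=\str_{\spr^I}$, and this object is filtered by twists of $F\str_{\spr}$. The generic rank of a complex is an integer that is additive in triangles, so the filtration has only one step. Thus the algebra $F\str_{\spr}$ is a line bundle, which gives (H3).
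\end{remark}

\begin{remark}
Hypotheses (H1) and (H2) do not imply (H3). Take $G=P$ of type $G_2$ in characteristic $2$. The normalized invariant form on the Chevalley lattice has discriminant a power of $3$ up to sign, so (H1) holds, as does (H2).

Let $\alpha$ and $\beta$ be the short and long simple roots, and let $E$ be the span of the root vectors $e_\alpha$, $e_\beta$ and $e_{2\alpha+\beta}$. The brackets of $e_{2\alpha+\beta}$ with $e_{-\alpha}$ and $e_{-\alpha-\beta}$ have structure constants $\pm2$, so they vanish. It follows that $[E,\fu]\subset\Lie(B)$. Since $\dim E=3$ and $\dim\Lie(B)/\fu=2$, for each $x\in\fu$ there is a nonzero $y\in E$ with $[y,x]\in\fu$. So the differential of $\spr\to\nilp$ is nowhere injective. The two varieties have the same dimension, so this map is generically finite but not birational, and (H3) fails.

Some restriction beyond (H1) and (H2) is therefore needed in the precise statements of \cite{CRS}. When (H3) fails, we do not know whether a t-structure with a different description can satisfy Theorems \ref{thm:A} and \ref{thm:B}.
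\end{remark}

\end{document}
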